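\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Quantum isometries of monomial and polygonal spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the affine quantum isometry groups of all of Banica's noncommutative polygonal spheres $S^{N-1,d-1}$, real or complex, twisted or not, for $1\leq d\leq N$. This proves the conjectured formulae for the twisted and free spheres, and corrects one value in the complex case. The method applies to every monomial sphere, with arbitrary exponents in the relations. At $d=N$ the answer is the easy quantum group defined by these relations, or its twist, and at $3\leq d<N$ it is $\widehat{\Gamma}\rtimes S_N$, where $\Gamma$ is the discrete group defined by the same relations.
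\end{abstract}

\maketitle

\section*{Introduction}

The real sphere has a half-liberated version and a free version, whose quantum isometry groups were shown by Banica and Goswami to be $O_N^*$ and $O_N^+$ \cite{bgo}. Twisted and complex versions were added in \cite{ba1}. In \cite{ba2}, Banica considered the ``polygonal'' subspaces of all these spheres, cut out by the equations
$$x_{i_0}\ldots x_{i_d}=0\quad{\rm for}\ i_0,\ldots,i_d\ {\rm distinct}.$$

The main theorem of \cite{ba2} gives the quantum isometry groups of 9 such spaces, with $d\in\{1,2,N\}$, and has a complex counterpart. In the range $3\leq d<N$ only the commutative spheres are dealt with. For the twisted sphere the answer $H_N$ is conjectured there, and the problem is posed again in \cite[14e]{ba5}. For the free sphere the case $d=2$ is already left open, with $H_N^{[\infty]}$ as expected answer. The classification conjectures of \cite{ba2} have since been proved by Banica and M\'esz\'aros \cite{bme}, so there are 5 real families to be considered. We will show that their quantum isometry groups are:
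$$\begin{array}{l|cccc}
&d=1&d=2<N&3\leq d<N&d=N\\
\hline
S^{N-1,d-1}_{\mathbb R}&H_N^+&H_N&H_N&O_N\\
\bar S^{N-1,d-1}_{\mathbb R}&H_N^+&H_N&\boxed{H_N}&\bar O_N\\
S^{N-1,d-1}_{\mathbb R,*}&H_N^+&H_N^{[\infty]}&\boxed{H_N^*}&O_N^*\\
\bar S^{N-1,d-1}_{\mathbb R,*}&H_N^+&H_N^{[\infty]}&\boxed{H_N^*}&\bar O_N^*\\
S^{N-1,d-1}_{\mathbb R,+}&H_N^+&\boxed{H_N^{[\infty]}}&\boxed{H_N^{[\infty]}}&O_N^+
\end{array}$$

The boxed entries are the new ones. The one at $d=2$ has a simple explanation: we will see that $S^{N-1,1}_{\mathbb R,+}=S^{N-1,1}_{\mathbb R,*}$. We obtain the complex table too, and it turns out that the central entry of \cite[Theorem 6.5]{ba2} must be replaced by a smaller quantum group.

In the complex case there are infinitely many further spheres, because one can prescribe the exponents in the relations. So consider any set $E$ of relations of the form
$$z_{i_1}^{e_1}\ldots z_{i_k}^{e_k}=z_{i_{\sigma(1)}}^{f_1}\ldots z_{i_{\sigma(k)}}^{f_k},\qquad e_r,f_r\in\{1,*\}.$$
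It defines a sphere $S^{N-1}_E$, an easy quantum group $U_E$ and a discrete group $\Gamma_E$. Our main result, Theorem 6.3, covers all $E,N,d$, with or without twisting. In particular:
$$G^+(S^{N-1}_E)=U_E,\qquad G^+(S^{N-1,d-1}_E)=\widehat{\Gamma}_E\rtimes S_N\quad(3\leq d<N).$$

The first formula was known for a number of particular spheres, see \cite{ba1}, \cite{ba3}, \cite{bgo}. An equality of this kind is taken as an axiom in \cite{ba4}. Jung and Weber \cite{jwe} ask how many columns are needed for recovering an easy quantum group as a quantum symmetry group, and treat the noncrossing case. We prove that, for affine actions, one column suffices for every category of pairings.

Our starting point is the trick of Bhowmick and Goswami \cite{bhg}, in the following form: the linear relations between the monomials of a given type produce an intertwiner. For $d<N$ we take partial traces of this intertwiner, and end up inside a semidirect product of the kind studied by Raum and Weber \cite{rwe}. For $d=N$ we reduce to a short list of pairings. The turns, brackets and levels used there are adapted from the work of Mang and Weber \cite{mw1}, \cite{mw2}. Their classification concerns pairings with neutral blocks, and we give a direct argument which does not need this assumption.

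Sections 1-2 contain preliminaries on spheres and actions, sections 3-4 deal with pairings and with the case $d=N$, and sections 5-6 deal with the case $d<N$.

\section{Monomial spheres}

The free complex sphere $S^{N-1}_{\mathbb C,+}$ corresponds to the universal $C^*$-algebra generated by $z_1,\ldots,z_N$, with $\sum_iz_iz_i^*=\sum_iz_i^*z_i=1$. We set $z^\circ=z$ and $z^\bullet=z^*$. Let $\xi_1,\ldots,\xi_N$ be the standard basis of $V=\mathbb C^N$. For a word $e\in\{\circ,\bullet\}^k$ and a multi-index $i$ we write
$$\xi_i=\xi_{i_1}\otimes\ldots\otimes\xi_{i_k},\qquad z_i^e=z_{i_1}^{e_1}\ldots z_{i_k}^{e_k},\qquad z^e=\sum_i\xi_i\otimes z_i^e.$$
We call $i$ injective if its entries are distinct, and we set ${\rm inv}(i)=\#\{r<s\,|\,i_r>i_s\}$.

Let $P_2(e,f)$ be the set of pairings between an upper row colored by $e$ and a lower row colored by $f$, with no condition on the colors of the strings. As usual $T_\pi\xi_i=\sum_j\delta_\pi(i,j)\xi_j$, where $\delta_\pi(i,j)$ is $1$ if the indices agree along the strings, and $0$ otherwise. A colored permutation is a pairing $\sigma$ all of whose strings join the two rows. In this case we write $T_\sigma\xi_i=\xi_{\sigma i}$. The following notions come from \cite{ba1}, \cite{ba2}, \cite{ba5}.

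\begin{definition}
Let $E$ be a set of colored permutations.
\begin{enumerate}
\item $S^{N-1}_E\subset S^{N-1}_{\mathbb C,+}$ is defined by $z_i^e=z^f_{\sigma i}$, for all $\sigma\in E\cap P_2(e,f)$ and all $i$.

\item $\bar S^{N-1}_E\subset S^{N-1}_{\mathbb C,+}$ is defined similarly by $z_i^e=(-1)^{{\rm inv}(i)+{\rm inv}(\sigma i)}z^f_{\sigma i}$.

\item The polygonal spheres $S^{N-1,d-1}_E$, $\bar S^{N-1,d-1}_E$ are defined by further imposing $z_i^e=0$, for all words $e$ of length $d+1$ and all injective $i$.
\end{enumerate}
\end{definition}

The sign in (2) counts the crossings of $\sigma$ whose two strings carry different indices, and is the one used in \cite{ba2}. Fix anticommuting self-adjoint unitary matrices $c_1,\ldots,c_N$. Then operators $z_i$ satisfy the twisted relations precisely when the operators $c_i\otimes z_i$ satisfy the untwisted ones, and vice versa.

The complex spheres of \cite{ba2} are obtained by taking each permutation with all the colorings which are constant along its strings. The real ones are obtained by adding to $E$ the string in $P_2(\circ,\bullet)$, which gives $z_i=z_i^*$. Intersections of twisted and untwisted spheres are also allowed in \cite{ba2}, but they bring nothing more:

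\begin{proposition}
Each polygonal sphere in the sense of \cite[Definition 1.4]{ba2} belongs to one of the $5$ families in the introduction. The same holds in the complex case.
\end{proposition}

\begin{proof}
By \cite[Theorem 1.4]{bme}, any set of permutations defines one of the real spheres $S^{N-1}_\mathbb R$, $S^{N-1}_{\mathbb R,*}$, $S^{N-1}_{\mathbb R,+}$. In the complex case, the squares of the $2N$ variables $Re(z_i),Im(z_i)$ sum up to $1$, and by multilinearity the complex relations are the real relations between these variables. So there are again 3 possibilities. The substitution $z_i\to c_i\otimes z_i$ gives the twisted case, and the intersections are listed in \cite[Propositions 1.2 and 6.4]{ba2}.
\end{proof}

A category of pairings is a family $D(e,f)\subset P_2(e,f)$ which contains the identities and the semicircles colored $\circ\bullet$ and $\bullet\circ$, and is stable under tensor products, composition (with loops erased) and upside-down turning $\pi\to\pi^*$. It is then stable under rotation, a leg switching its color when it changes rows. We can thus move all the legs to the lower row, and regard them as lying on a circle. A \emph{turn} is a pair of neighboring legs of opposite colors on this circle, and \emph{contracting} it means capping it with a semicircle. In the one-row picture, a category is a set containing the above semicircles and stable under concatenation, cyclic rotation, contraction, and reversal with color switch.

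As in \cite{ba4}, \cite{jwe}, any $\pi\in P_2(e,f)$ gives a relation $z_\pi=1$, where
$$z_\pi=\sum_{ij}\delta_\pi(i,j)(z_i^e)^*z_j^f.$$

\begin{proposition}
For $X\subset S^{N-1}_{\mathbb C,+}$, the pairings satisfying $z_\pi=1$ over $X$ form a category. For $\pi\in P_2(e,f)$ in this category we have $T_\pi z^e=T_{\pi\pi^*}z^f$.
\end{proposition}

\begin{proof}
Rotating the upper legs down on the left does not change $z_\pi$, so we can work with one row. Cutting this row somewhere gives $z_\pi=\sum_jA_jB_j$, where $j$ labels the strings which are cut, the other labels being summed inside $A_j$ or $B_j$. The column $B=(B_j)$ has norm at most $1$. Indeed, read from right to left, each leg either opens a string, and acts by the isometric column $(z_i)$ or $(z_i^*)$, or closes a string, and acts by the corresponding coisometric row. Similarly the row $A$ has norm at most $1$. Thus $z_\pi=1$ gives
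$$(B-A^*)^*(B-A^*)=B^*B+AA^*-2\leq0,$$
and so $B_j=A_j^*$ for all $j$.

Cutting after the first leg, we get $\sum_jB_jA_j=1$, which is the relation for the rotated pairing. Assume next that the first two legs form a turn. If they are joined, contracting them does not change $z_\pi$. If not, we cut after them, and we get $\sum_jB_{jj}=\sum_jA_{jj}^*=1$, which is the relation for the contracted pairing. Concatenation and reversal correspond to products and adjoints, so we have a category.

Finally, write $T_\pi=R^*Q$, where $Q,R$ contract the upper, resp.\ lower horizontal strings, and retain the labels of the through strings. Cutting between the two rows gives $Qz^e=Rz^f$, and it remains to apply $R^*$.
\end{proof}

For a category $D$, let $S_D\subset S^{N-1}_{\mathbb C,+}$ be defined by $z_\pi=1$ for all $\pi\in D$. For a permutation, $z_\sigma=1$ is equivalent to $T_\sigma z^e=z^f$. Thus $S^{N-1}_E=S_D$, with $D=\langle E\rangle$.

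\section{Affine actions}

Let $U_N^+$ be the free unitary quantum group, for which $u=(u_{ij})$ and $\bar u=(u_{ij}^*)$ are unitary. Each word $e$ gives a unitary representation $u^e=(u_{i_1j_1}^{e_1}\ldots u_{i_kj_k}^{e_k})$. For a category $D$, the conditions $T_\pi\in Hom(u^e,u^f)$ with $\pi\in D(e,f)$ define a subgroup $U_D\subset U_N^+$. By Tannakian duality, these maps $T_\pi$ span the intertwiner spaces of $U_D$, see \cite{bsp}, \cite{twe}, \cite{wor}. We set $U_E=U_{\langle E\rangle}$.

A closed subgroup $G\subset U_N^+$ acts on an algebraic manifold $X\subset S^{N-1}_{\mathbb C,+}$ if $\Phi(z_i)=\sum_ju_{ij}\otimes z_j$ defines a morphism $C(X)\to C(G)\otimes C(X)$. The biggest such subgroup is denoted $G^+(X)$, see \cite{ba2}. For the real polygonal spheres, whose coordinates are self-adjoint and linearly independent, it is automatically contained in $O_N^+$. Since $\Phi$ maps $z^e$ to $u^ez^e$, the quantum group $U_D$ acts on $S_D$.

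For words $e,f$ of lengths $k,l$, consider the linear spaces
$$L_e(X)=\{(id\otimes\varphi)z^e\},\qquad L_{e,f}(X)=\{(id\otimes\varphi)(z^e\oplus z^f)\},$$
inside $V^{\otimes k}$ and $V^{\otimes k}\oplus V^{\otimes l}$, where $\varphi$ ranges over $C(X)^*$. Their annihilators consist of the linear relations between the corresponding monomials.

\begin{proposition}
If $G$ acts on $X$, then the orthogonal projections onto $L_e(X)$ and $L_{e,f}(X)$ commute with $u^e$ and $u^e\oplus u^f$. For a polygonal sphere the converse holds.
\end{proposition}

\begin{proof}
Applying $\Phi$ to $z^e\in L_e\otimes C(X)$ gives $u^ez^e\in L_e\otimes C(G)\otimes C(X)$. Applying the functionals $\varphi$, we see that $L_e$ is invariant, so its projection is an intertwiner. The same goes for $L_{e,f}$. Conversely, if $L_{e,f}$ is invariant, then the entries of $u^ez^e\oplus u^fz^f$ satisfy all the linear relations satisfied by those of $z^e\oplus z^f$. The relations in Definition 1.1 are of this type.
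\end{proof}

We can now dispose of the twisting, in the spirit of \cite{ba1}, \cite{gjo}. The degree of a multi-index is the set of indices occurring in it an odd number of times. A quantum group $G$ contains the diagonal group $\mathbb Z_2^N$ precisely when its intertwiners preserve the degree. Set $\Omega\xi_i=(-1)^{{\rm inv}(i)}\xi_i$ and $\bar T=\Omega T\Omega$. The parity of ${\rm inv}(ij)-{\rm inv}(i)-{\rm inv}(j)$ depends only on the degrees of $i,j$. Thus, on degree-preserving maps, $T\to\bar T$ respects tensor products. It also respects composition and adjoints, and fixes $\sum_i\xi_i\otimes\xi_i$. By Tannakian duality we obtain an inclusion-preserving involution $G\to\bar G$ of the quantum groups $\mathbb Z_2^N\subset G\subset U_N^+$. In particular, $\bar U_E$ is defined by the intertwiners $\bar T_\sigma$ with $\sigma\in E$.

\begin{proposition}
For $X=S^{N-1,d-1}_E$ and $\bar X=\bar S^{N-1,d-1}_E$ we have $G^+(\bar X)=\overline{G^+(X)}$.
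\end{proposition}

\begin{proof}
The group $\mathbb Z_2^N$ acts on both spaces, so the linear relations between monomials are spanned by relations of a fixed degree. For $i$ of degree $O$ we have $c_{i_1}\ldots c_{i_k}=(-1)^{{\rm inv}(i)}c_O$, where $c_O$ is the increasing product over $O$. The substitution $z_i\to c_i\otimes z_i$, used in both directions, therefore gives $L_{e,f}(\bar X)=(\Omega\oplus\Omega)L_{e,f}(X)$. By Proposition 2.1, a quantum group $G\supset\mathbb Z_2^N$ acts on $X$ precisely when $\bar G$ acts on $\bar X$.
\end{proof}

\section{Minimal pairings}

A pairing is called \emph{balanced} if its circle has as many white legs as black legs, and \emph{alternating} if the colors alternate around the circle. On a circle with $2k$ legs, the antipode of the leg $r$ is the leg $r+k$.

\begin{lemma}
Assume that $\pi$ has $2k\geq4$ legs, and has a turn which is not joined to the antipodal pair of legs. Then $\langle\pi\rangle$ is generated by two pairings with fewer legs. These are alternating if $\pi$ is.
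\end{lemma}

\begin{proof}
If the turn is a string, then $\pi$ is up to rotation the concatenation of its contraction and of a semicircle. Otherwise, some arc of $k$ consecutive legs contains the turn and the partner of one of its legs. Rotate $\pi$ so that this arc is the lower row, and let $\pi'$ be the contraction. It has the same upper horizontal strings as $\pi$, so $\pi'^*\pi'=\pi^*\pi$. Thus
$$\pi=\pi\pi^*\pi=(\pi\pi'^*)\pi',$$
and the pairings $\pi\pi'^*$ and $\pi'$, having $2k-2$ legs each, are as required.
\end{proof}

Let $\chi_k$ be the alternating pairing of $2k$ legs joining each leg to its antipode. For $k\geq2$, it is the only alternating pairing of $2k$ legs in which every turn is joined to the antipodal pair. With two rows, it is the order-reversing permutation of an alternating word, starting with either color. Thus $\chi_2,\chi_3$ give the relations
$$ab^*=ba^*,\qquad ab^*c=cb^*a.$$
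Observe that $\chi_2$ generates all the permutations of an alternating word, and $\chi_3$ generates those preserving the parity of the positions. Also, contracting two antipodal turns of $\chi_k$ gives $\chi_{k-2}$. So for $k\geq2$ the category $\langle\chi_k\rangle$ is $\langle\chi_2\rangle$ or $\langle\chi_3\rangle$, according to the parity of $k$.

As a first consequence, we recover a form of the projective classification in \cite{bme}:

\begin{proposition}
Let $D$ be a category, and $\pi\in D$ be alternating.
\begin{enumerate}
\item If $\chi_2\notin D$, each string of $\pi$ joins legs of opposite colors on the circle.

\item If $\chi_2,\chi_3\notin D$, then in addition $\pi$ is noncrossing.
\end{enumerate}
\end{proposition}

\begin{proof}
Each of the two conclusions defines a category. By Lemma 3.1, a smallest counterexample is some $\chi_k$ with $k\geq2$, where $k$ is even in case (1). This contradicts the assumption.
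\end{proof}

Consider a pairing $\rho\in P_2(e,e)$ of the form $\rho_0^*\rho_0$. It is symmetric, and its through strings are vertical. A \emph{bracket} over $\rho$ is a pairing in $P_2(\circ\bullet e,ey)$, with $y$ of length 2, obtained from $\rho$ by joining the first two upper legs to the last two lower legs. It is \emph{crossed} if these two new strings cross each other, and \emph{straight} otherwise. We need two types:
$${\rm I}_n:\ e=\bullet^n,\ y=\bullet\circ\quad(n\geq0),\qquad\quad{\rm II}_n:\ e=\bullet^n\circ^n,\ y=\circ\bullet\quad(n\geq1).$$

Given categories $D'\subsetneq D$, we call \emph{minimal} the elements of $D\setminus D'$ with fewest legs.

\begin{proposition}
Let $D'\subsetneq D$ be categories of balanced pairings. Then some minimal pairing is $\chi_2$, $\chi_3$, or a bracket of type ${\rm I}_n$ or ${\rm II}_n$ over an element $\rho\in D'$.

If $D'$ contains a bracket $\tau$ of type ${\rm I}_{m-1}$ over the identity, with $m\geq1$, we can require in addition that $n\leq m-2$ in the bracket case.
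\end{proposition}

\begin{proof}
The minimal pairings have $2k\geq4$ legs, and by Lemma 3.1 each of their turns is joined to the antipodal pair. Minimality is preserved by rotation, and by composition with permutations from $D'$.

If $D'$ contains a bracket of type ${\rm I}_0$, that is, a permutation $\circ\bullet\to\bullet\circ$, we can use it for making a minimal pairing alternating. This pairing is then $\chi_k$, and $k\leq3$ by minimality. So assume from now on that $D'$ contains no such bracket.

\underline{Step 1.} In a minimal pairing, the pair $y$ antipodal to a turn is a turn. At $k=2$ this holds because the pairing is balanced. At $k\geq3$, contracting the turn gives an element of $D$ in which $y$ is a string. Put $y$ alone in the lower row, and compose with the adjoint. We obtain the pairing in $P_2(y,y)$ made of two semicircles, which has 4 legs, and so lies in $D'$. If $y$ is not a turn, this is a rotation of the straight bracket of type ${\rm I}_0$, which is excluded.

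\underline{Step 2.} Rotate a minimal pairing into the form $\pi\in P_2(\circ\bullet e,fy)$, with $k$ legs in each row. The initial turn is joined to the turn $y$, and contracting both gives $\rho_0\in D'(e,f)$. Now $(\rho_0^*\otimes id)\pi$ is a bracket over $\rho=\rho_0^*\rho_0$. It is minimal, because composing it with $\rho_0\otimes id$ gives back $\pi$. We replace $\pi$ by this bracket.

\underline{Step 3.} We determine the colors. The antipode of the upper leg $r$ is the lower leg $k+1-r$. On the other hand, if an upper leg $r\geq3$ is joined to the lower row, it is joined to the leg $r-2$. So an upper turn $(r,r+1)$ with $r\geq3$ satisfies $r-2=k-r$, and lies in the middle of $e$.

If the upper legs $2,3$ form a turn, then $k=3$ and the bracket is crossed. The lower row alternates by Step 1, and $\pi=\chi_3$. Otherwise, $e=\bullet^n$ or $e=\bullet^n\circ^n$. For $e$ nonempty, Step 1 shows that the lower legs $k-2,k-1$ do not form a turn, so $y$ is as in ${\rm I}_n$ or ${\rm II}_n$. For $e$ empty, $\pi$ is $\chi_2$ or is of type ${\rm I}_0$.

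\underline{Step 4.} Assume that $\tau\in D'$, with $m\geq2$, and that $n\geq m-1$. Then $\pi(\tau^*\otimes id)$ is defined, and is minimal. Its upper legs $m,m+1$ form a turn, joined to the last two lower legs. These are not antipodal to it, a contradiction.
\end{proof}

For a word $e$, let $h_r$ be the number of white letters minus the number of black letters among its first $r$ letters, and call $\max(h_{r-1},h_r)$ the \emph{level} of the $r$-th letter. Let $P^{(m)}$ consist of the balanced pairings whose strings join legs with levels congruent modulo $m$, the levels being computed in each row. At $m=0$ congruence means equality. The two rows of a balanced pairing end at the same height, so $P^{(m)}$ is stable under tensor products. The other axioms being clear, it is a category.

\begin{proposition}
Any category $D$ of balanced pairings satisfies $D\subset P^{(m)}$ for some $m$ such that either $m=0$, or $D$ contains a bracket $\tau$ of type ${\rm I}_{m-1}$ over the identity.
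\end{proposition}

\begin{proof}
The pairings $\chi_2,\chi_3$ lie in $P^{(0)}$. The two new strings of a bracket preserve the level in type ${\rm II}_n$, and shift it by $n+1$ in type ${\rm I}_n$.

If $D\not\subset P^{(0)}$, Proposition 3.3 with $D'=D\cap P^{(0)}$ therefore gives a minimal bracket $\tau$ of some type ${\rm I}_{m-1}$. The levels in $\bullet^{m-1}$ being distinct, $\rho$ is the identity, and $\tau\in P^{(m)}$. If $D\not\subset P^{(m)}$, then Proposition 3.3 with $D'=D\cap P^{(m)}$ gives a bracket of type ${\rm I}_n$ in $D$, with $n\leq m-2$. This contradicts the minimality of $\tau$.
\end{proof}

\section{Easy quantum groups}

In this section we settle the case $d=N$. Fix a category $D$, let $D_0$ be its subcategory of balanced pairings, and let $m,\tau$ be associated to $D_0$ by Proposition 3.4.

\begin{lemma}
For $e$ of length $k$, the space $L_e(S_D)$ contains:
\begin{enumerate}
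\item All the symmetric tensors.

\item The tensors which are symmetric in the odd positions, and symmetric in the even positions, provided that $e$ is alternating and $\chi_2\notin D$.

\item The tensors $v_1\otimes\ldots\otimes v_k$ with $v_r\in\mathbb R^N$, such that $v_r=v_s$ whenever the levels of $r,s$ are congruent modulo $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Evaluating at the points $v\in S^{N-1}_\mathbb R\subset S_D$ gives $v^{\otimes k}\in L_e$, and hence (1). Since $U_D$ acts, the projection onto $L_e$ is a linear combination of maps $T_\pi$ with $\pi\in D_0(e,e)$. So $L_e$ is preserved by any operator commuting with these maps.

In (2), by Proposition 3.2 this applies to $g\otimes\bar g\otimes g\otimes\ldots$ with $g\in U_N$. We obtain the vectors $v\otimes\bar v\otimes v\otimes\ldots$ with $v\in\mathbb C^N$, which span the space in question. In (3), it applies to $g_1\otimes\ldots\otimes g_k$, with $g_r\in O_N$ depending only on the level of $r$ modulo $m$.
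\end{proof}

\begin{lemma}
Assume that $G$ acts on $S_D$.
\begin{enumerate}
\item If $\pi\in D(e,e)$ is a transposition, and $L_e(S_D)$ contains the fixed vectors of $T_\pi$, then $T_\pi$ is an intertwiner of $G$.

\item If $\pi\in D(e,f)$ and $T_{\pi\pi^*}$ is an intertwiner of $G$, then $T_\pi u^e\eta=u^fT_\pi\eta$ for all $\eta\in L_e(S_D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Proposition 1.3. In (1) we have $T_\pi z^e=z^e$, so the projection onto $L_e$ is $(1+T_\pi)/2$. In (2), applying $\Phi$ to $T_\pi z^e=T_{\pi\pi^*}z^f$ gives
$$T_\pi u^ez^e=T_{\pi\pi^*}u^fz^f=u^fT_{\pi\pi^*}z^f=u^fT_\pi z^e,$$
and we conclude by applying functionals on $C(S_D)$.
\end{proof}

\begin{theorem}
We have $G^+(S_D)=U_D$, for any category of pairings $D$ and any $N$.
\end{theorem}

\begin{proof}
Let $G=G^+(S_D)$, and let $D'\subset D_0$ be the category of those $\pi$ for which $T_\pi$ is an intertwiner of $G$. We first prove that $D'=D_0$. With $V\otimes V=M_N(\mathbb C)$, the representations $u^{\circ\bullet}$ and $u^{\bullet\circ}$ become the algebra morphisms
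$$\alpha(a)=uau^*,\qquad\alpha'(a)=\bar ua\bar u^*.$$

\underline{Step 1.} If $m\geq1$, then $\tau\in D'$. Indeed, if $\tau$ is crossed, it is a rotation of the transposition of the first and last letters of $\bullet^{m+1}$. These are the only two letters with congruent levels, so Lemma 4.1 (3) and Lemma 4.2 (1) apply.

If $\tau$ is straight, set $e=\bullet^{m-1}$. By Lemma 4.1 (3), the space $L_{\circ\bullet e}$ contains $a\otimes\xi_J$ for any symmetric matrix $a$ and any multi-index $J$. For such $a$, Lemma 4.2 (2) reads
$$\alpha(a)_{ij}\,u^e_{IJ}=u^e_{IJ}\,\alpha'(a)_{ij}\qquad\forall i,j,I,J.$$
The matrices $a$ with this property form an algebra, and the symmetric matrices generate $M_N(\mathbb C)$. So the formula holds for all $a$, which means that $\tau\in D'$.

\underline{Step 2.} Assume $D'\neq D_0$, and take a minimal $\pi$ as in Proposition 3.3, with $n\leq m-2$ in the bracket case if $m\geq1$. We cannot have $\pi=\chi_2$, by Lemma 4.1 (1) and Lemma 4.2 (1). If $\pi=\chi_3$, then $\chi_2\notin D$ by minimality, and Lemma 4.1 (2) and Lemma 4.2 (1) give a contradiction. Type ${\rm I}_n$ is excluded because $D_0\subset P^{(m)}$.

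So $\pi$ is of type ${\rm II}_n$. If it is crossed, contracting all of $e=\bullet^n\circ^n$ in both rows gives $\chi_2$, which then lies in $D'$, and can be used for uncrossing $\pi$. Thus we can assume that $\pi$ is straight.

\underline{Step 3.} The word $\circ\bullet e$ has $n+1$ levels, pairwise incongruent modulo $m$, each occurring twice. Grouping the two letters of $e$ at each level gives $V^{\otimes2n}=M_N(\mathbb C)^{\otimes n}$, and $u^e$ becomes the algebra morphism $\beta(b)=wbw^*$, with $w=\bar u^{\otimes n}$. At each level, $\rho$ consists of two vertical strings or of two semicircles. So $T_\rho$ is a multiple of the orthogonal projection onto a subalgebra
$$B=B_1\otimes\ldots\otimes B_n,\qquad B_l\in\{M_N(\mathbb C),\mathbb C1\}.$$

Since $\rho\in D'$, both $B$ and $B^\perp$ are invariant. Consider the equality
$$T_\pi u^{\circ\bullet e}(a\otimes b)=u^{e\circ\bullet}T_\pi(a\otimes b).$$
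For $b\in B^\perp$ both sides vanish. For $b\in B$ it says that the entries of $\alpha(a)$ commute with the entries of $\beta(b)$. Since $\pi\pi^*=\rho\otimes id$, Lemma 4.1 (3) and Lemma 4.2 (2) show that this is the case when $b=b_1\otimes\ldots\otimes b_n$, with $a$ and all $b_l\in B_l$ symmetric. Such elements generate the algebras $M_N(\mathbb C)$ and $B$, so the equality always holds. Thus $\pi\in D'$, a contradiction, and we have $D'=D_0$.

\underline{Step 4.} Let finally $\pi\in D(\emptyset,e)$ be arbitrary, and set $\zeta=T_\pi1$. The pairing $\pi\pi^*$ is balanced, so $\zeta\zeta^*$ is an intertwiner, and $\zeta^*u^e=g\zeta^*$ for some $g\in C(G)$. Applying $\Phi$ to the relation $\zeta^*z^e=1$ gives $g=1$. Thus $T_\pi$ is an intertwiner, and so $G\subset U_D$.
\end{proof}

\section{Polygonal relations}

We turn now to the case $d<N$, where the first task is to understand the linear relations between alternating monomials. At $d=2$, positivity forces some unexpected ones:

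\begin{theorem}
We have $S^{N-1,1}_{\mathbb R,+}=S^{N-1,1}_{\mathbb R,*}$. Also, the coordinates of $S^{N-1,1}_{\mathbb C,+}$ satisfy the relations $ab^*c=cb^*a$.
\end{theorem}

\begin{proof}
Represent $C(S^{N-1,1}_{\mathbb R,+})$ faithfully on a Hilbert space. For a coordinate $a$, let $R_a$ be the closure of its range, and let $F_a$ be the projection onto $\ker(1-a^2)$, which is the common kernel of the other coordinates. Thus $F_a$ commutes with $a$, and $F_ax=0$ for any coordinate $x\neq a$. Fix two coordinates $a\neq c$, let $b$ range over the remaining ones, and set $Z=\bigcap_b\ker b$.

If $v\in R_a\cap R_c$, then $xbv=0$ for all $x\neq b$, by using $xbc=0$ when $x\neq c$, and $cba=0$ when $x=c$. So $bv=F_bbv=bF_bv=0$. This proves that $R_a\cap R_c\subset Z$.

If $v\in R_a\cap Z$, then $(1-a^2)v=c^2v$ lies in $R_a\cap R_c$, and so again in $R_a\cap Z$. The range of $ac$ lies in $R_a\cap Z$, so the range of $(1-a^2)^nac$ lies in $R_c$ for all $n\geq1$. Thus $ba(1-a^2)^nac=0$, and by taking linear combinations we get
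$$ba^2(1-a^{2n})c=0\qquad\forall n\geq1.$$
Since $a^{2n}\to F_a$ strongly and $F_ac=0$, we obtain $ba^2c=0$, for any distinct $a,b,c$.

With $t=\sum_bb^2$, consider now $y=a^2c-ca^2=ct-tc$. The first expression gives $by=0$, and the second gives $ay=0$. So $y=F_cy=0$. The squares of the coordinates are therefore central, and together with the vanishing relations, this gives all the half-commutation relations. For the second assertion we apply the first one to the matrices $\left(\begin{smallmatrix}0&z_i\\ z_i^*&0\end{smallmatrix}\right)$, a device from \cite{bdu}.
\end{proof}

For $d\geq3$ no such relations appear. Fix $k$, and let $W\subset V^{\otimes k}$ be spanned by the vectors $\xi_i$ with $i$ injective. For $I\subset\{1,\ldots,N\}$, let $H(I)\subset(\mathbb C^I)^{\otimes k}$ be the space of tensors killed by the contraction $\xi_a\otimes\xi_b\to\delta_{ab}$ of any two neighboring factors. We set $H=H(\{1,\ldots,N\})$.

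\begin{lemma}
For $4\leq k\leq N$ we have $H=W\oplus\sum_{|I|=k-1}H(I)$.
\end{lemma}

\begin{proof}
Let $A_I$ be the free algebra on variables $t_i$, $i\in I$, divided by $\sum_it_i^2=0$, and set $A=A_{\{1,\ldots,N\}}$. The part of length $k$ of $A_I$ is $(\mathbb C^I)^{\otimes k}/H(I)^\perp$. If $\eta\in H$ is orthogonal to all $H(I)$ with $|I|=k-1$, its image $f\in A$ is killed by all the corresponding quotient maps $A\to A_I$. Since $H\supset W$ embeds into $A$, it is enough to prove that $f$ is a combination of injective words.

Pick $a\neq b$ in $I$, and set $s=\sum_{i\neq a}t_i^2$. For the length-lexicographic order with $t_a>t_b>\ldots$, the relations $t_a^2=-s$ and $t_as=st_a$ are rewriting rules for $t_a^2$ and $t_at_b^2$. The only ambiguities are $t_a^3$ and $t_a^2t_b^2$, and they reduce in both ways to $-st_a$ and $-st_b^2$. By the diamond lemma \cite{ber}, the words avoiding $t_a^2$ and $t_at_b^2$ form a basis of $A_I$.

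Expand $f$ in this basis of $A$. Any word whose indices, together with $a,b$, fit into a set of size $k-1$ must then have coefficient $0$. We can assume that $f$ has a fixed degree $O$, in the sense of section 2, so that each of its words has at most $(k+|O|)/2$ distinct indices. If $|O|=k$, these words are injective. In the other cases we have $f=0$:

(1) If $2\leq|O|\leq k-2$, choose $a,b\in O$.

(2) If $|O|=1$, then $k\geq5$. Choose $a\in O$, and use $(k+1)/2+1\leq k-1$.

(3) If $O=\emptyset$ and $k\geq6$, use $k/2+2\leq k-1$.

(4) If $O=\emptyset$ and $k=4$, each remaining word has exactly two indices $i,j$, both different from $a,b$. The words in $t_i,t_j$ are linearly independent in $A_{\{a,i,j\}}$, by the above basis result, so their coefficients vanish too.
\end{proof}

For the rest of this section, $G$ acts on $X=S^{N-1,d-1}_E$, with $2\leq d<N$, and we set $k=d+1$ and $D=\langle E\rangle$. Let $S_r^*\subset S_r$ be the group of parity-preserving permutations, and
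$$\Sigma_r=\begin{cases}
S_r&{\rm if}\ \chi_2\in D,\\
\{1\}&{\rm if}\ \chi_2,\chi_3\notin D\ {\rm and}\ d\geq3,\\
S_r^*&{\rm otherwise}.
\end{cases}$$
On $V^{\otimes r}$ we have two commuting projections: $P_r$ onto the $\Sigma_r$-invariant tensors, and $\Delta_r$ onto the span of the vectors $\xi_i$ with $i$ injective.

\begin{proposition}
We have $P_k(1-\Delta_k)\in End(u^e)$, for both alternating words $e$ of length $k$.
\end{proposition}

\begin{proof}
The polygonal relations give $L_e(X)\perp W$. For $|I|=d$, setting $z_i=0$ for $i\notin I$ gives a copy $S^I\subset X$ of $S^{d-1}_E$, and we have $L_e(S^I)\subset L_e(X)$.

If $\Sigma_k$ is $S_k$ or $S_k^*$, then $P_kz^e=z^e$, by Proposition 1.3 or Theorem 5.1. So $L_e(X)$ lies in the range of $P_k(1-\Delta_k)$. This range is spanned by the $\Sigma_k$-orbit sums of the non-injective multi-indices. Each of these is supported by some $I$, and lies in $L_e(S^I)$ by Lemma 4.1. Thus $P_k(1-\Delta_k)$ is the projection onto $L_e(X)$.

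If $\Sigma_k=\{1\}$, then by Proposition 3.2 the projection onto $L_e(S^I)$ is a combination of maps $T_\pi$ with $\pi$ noncrossing. All these maps except for the identity kill $H(I)$, so this projection acts on $H(I)$ as a scalar. The scalar is $1$, because $H(I)$ contains the symmetric tensor $(\xi_a+\sqrt{-1}\,\xi_b)^{\otimes k}$, for $a\neq b$ in $I$. So $H(I)\subset L_e(X)$, and Lemma 5.2 gives $H\cap L_e(X)^\perp=W$. Since $e$ alternates, $H$ is invariant, and hence so is $W$.
\end{proof}

\begin{proposition}
The maps $\xi_{ab}\to\delta_{ab}\xi_{ab}$ and $\xi_{abc}\to\delta_{ac}\xi_{abc}$ belong to $End(u^e)$, for the alternating words $e$ of length $2$, respectively $3$.
\end{proposition}

\begin{proof}
The partial trace over the last factor preserves intertwiners, because it is implemented by semicircles. Let $n$ be the size of the $\Sigma_r$-orbit of $r$. We have $P_r=\frac1n(1+\sum_sT_{(s,r)})(P_{r-1}\otimes1)$, with $s$ ranging over the rest of this orbit. The partial traces of $T_{(s,r)}$, $\Delta_rT_{(s,r)}$, $\Delta_r$ are respectively $1$, $0$, $(N-r+1)\Delta_{r-1}$. Therefore
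$$(id\otimes Tr)\big(P_r(1-\Delta_r)\big)=\frac{N+n-1}{n}\,P_{r-1}-\frac{N-r+1}{n}\,P_{r-1}\Delta_{r-1}.$$

For $3\leq r\leq N$, the spectral projection of this operator at $(N+n-1)/n$ is $P_{r-1}(1-\Delta_{r-1})$. Descending from $r=k$, we find that $P_3(1-\Delta_3)$ and $P_2(1-\Delta_2)=1-\Delta_2$ are intertwiners. The latter is the first map in the statement.

Now $(\Delta_2\otimes1)(1\otimes\Delta_2)$ maps the range of $P_3(1-\Delta_3)$ onto the span of the vectors $\xi_{aba}$ with $a\neq b$, which is thus invariant. The span of the vectors $\xi_{aaa}$, being the common kernel of $\Delta_2\otimes1$ and $1\otimes\Delta_2$, is invariant too. This gives the second map.
\end{proof}

\section{Quantum isometries}

The quantum group $K_N^{[\infty]}\subset U_N^+$ of \cite{ba2} is defined by $u_{ia}^{e_1}u_{jb}^{e_2}u_{ic}^{e_3}=0$, for $a\neq c$ and any colors. An equivalent condition is that
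$$p_{ia}=u_{ia}u_{ia}^*=u_{ia}^*u_{ia}$$
is a central projection, for all $i,a$. Indeed, the relations and the unitarity of $u,\bar u$ show that $u_{ia},u_{ia}^*$ are unchanged when multiplied on the right by $u_{ia}u_{ia}^*$ or by $u_{ia}^*u_{ia}$. So $u_{ia}$ is a normal partial isometry, and then $p_{ia}u_{jb}p_{ic}=0$ gives the centrality. The converse is clear, and gives the same relations on the columns. Thus $K_N^{[\infty]}$ is also defined by the intertwiner $\xi_{abc}\to\delta_{ac}\xi_{abc}$, taken for all words of length 3, and so equals its own twist.

Let $\Gamma=\langle g_1,\ldots,g_N\rangle$ be a group whose relations are invariant under permuting the generators. As in \cite{rwe}, the quantum group $\widehat\Gamma\rtimes S_N$ is given by the algebra $C^*(\Gamma)\otimes C(S_N)$, with $u_{ij}=g_i\otimes p_{ij}$, where $p_{ij}(s)=\delta_{i,s(j)}$. Setting $g_i=\sum_ju_{ij}$, we see that $K_N^{[\infty]}=\widehat{F_N}\rtimes S_N$. Its real version is $H_N^{[\infty]}=\widehat{\mathbb Z_2^{*N}}\rtimes S_N$.

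\begin{proposition}
If $X$ is $S^{N-1,d-1}_E$ or $\bar S^{N-1,d-1}_E$, with $2\leq d<N$, then $G^+(X)\subset K_N^{[\infty]}$.
\end{proposition}

\begin{proof}
By Proposition 2.2 we can assume that $X$ is untwisted. The first intertwiner in Proposition 5.4 gives $xy^*=x^*y=0$, for distinct entries $x,y$ on a row or column of $u$. So the entries are partial isometries, and the projections $p_{ia}=u_{ia}u_{ia}^*$ sum up to $1$ on each row and column, as do the projections $q_{ia}=u_{ia}^*u_{ia}$. The second intertwiner gives $p_{ia}u_{jb}q_{la}=0$ for $i\neq l$. Summing over $l$, or over $i$, we obtain
\begin{equation}\tag{$*$}
p_{ia}u_{jb}=u_{jb}q_{ia},\qquad q_{ia}u_{jb}^*=u_{jb}^*p_{ia}.
\end{equation}

It remains to prove that $p_{ia}=q_{ia}$. Let $e=\circ\circ\bullet\circ\bullet\ldots$ be of length $d+1$, alternating from its second letter on. The invariant space $L_e(X)$ is orthogonal to $W$, and contains the symmetric tensors supported by $d$ indices. So for $i$ injective and $j$ not injective we have
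$$\sum_lu_{i_0l_0}u_{i_1l_1}u_{i_2l_2}^*u_{i_3l_3}\ldots=0,$$
where $l$ ranges over the distinct rearrangements of $j$.

Multiplying on the left by $p_{i_0j_0}$ selects the terms with $l_0=j_0$. For $r\geq1$, multiply on the right by $q_{i_rj_r}$ if $e$ ends with $\circ$, and by $p_{i_rj_r}$ otherwise. By $(*)$ this projection travels to the left up to the factor $r$, where it selects the terms with $l_r=j_r$. So the term $l=j$ vanishes by itself.

Take now $j_0=j_1=a$, with $j_2,\ldots,j_d$ arbitrary. We can remove the last factor, by multiplying by its adjoint and summing over $j_d$. Repeating this, we get $u_{i_0a}u_{i_1a}=0$ for any $i_0\neq i_1$. Thus $q_{ia}p_{la}=0$ for $i\neq l$, and so $q_{ia}=q_{ia}p_{ia}=p_{ia}$.
\end{proof}

\begin{definition}
With the convention $g^\circ=g$, $g^\bullet=g^{-1}$, we set
$$\Gamma_E=\left\langle g_1,\ldots,g_N\,\Big|\,g_i^e=g^f_{\sigma i},\ \forall\sigma\in E\cap P_2(e,f),\ \forall i\right\rangle.$$
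For a polygonal sphere $X$ associated to $E$, the group $\Gamma_X$ is defined by keeping only the relations for which $z_i^e\neq0$ in $C(X)$.
\end{definition}

Over $K_N^{[\infty]}$ the condition $T_\sigma u^e=u^fT_\sigma$ reads $g_i^e=g^f_{\sigma i}$, so $\widehat\Gamma_E\rtimes S_N=U_E\cap K_N^{[\infty]}$.

Let also $s$ be the greatest common divisor, over $\sigma\in E$, of the differences between the numbers of white and black legs on the circle of $\sigma$, with $s=\infty$ if these all vanish. The quantum reflection group $H_N^{s+}\subset U_N^+$ is defined by the condition that the entries are normal partial isometries, with $u_{ij}^s=u_{ij}u_{ij}^*$ if $s<\infty$, see \cite{bve}. We have $H_N^{2+}=H_N^+$ and $H_N^{\infty+}=K_N^+$. Our main result is:

\begin{theorem}
Let $E$ be any set of colored permutations, and let $X$ be $S^{N-1,d-1}_E$ or $\bar S^{N-1,d-1}_E$. Then $G^+(X)$ is:
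\begin{enumerate}
\item $H_N^{s+}$, for $d=1$.

\item $\widehat\Gamma_X\rtimes S_N$, for $d=2<N$.

\item $\widehat\Gamma_E\rtimes S_N$, for $3\leq d<N$.

\item $U_E$, respectively $\bar U_E$, for $d=N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (4) follows from Theorem 4.3 and Proposition 2.2.

(1) The vanishing relations and the sphere relations give $z_i=z_iz_i^*z_i$ and $z_iz_i^*=z_iz_i^*z_i^*z_i=z_i^*z_i$. So the coordinates are normal partial isometries, with supports summing up to $1$, and the relations from $E$ reduce to $z_i^s=z_iz_i^*$, or to nothing if $s=\infty$. Thus $X$ is the classical space of points $\lambda\xi_a$ with $\lambda\in\mathbb Z_s$, where $\mathbb Z_\infty=\mathbb T$. Evaluating at these points, $G$ acts precisely when each column of $u$ satisfies the same relations, that is, when $G\subset H_N^{s+}$.

(2) We prove this formula for all $2\leq d<N$. By Proposition 6.1, we only have to decide which subgroups $G\subset K_N^{[\infty]}$ act. The central projections $p_\gamma=\prod_jp_{\gamma(j)j}$, with $\gamma\in S_N$, sum up to $1$, and we have
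$$\sum_jp_\gamma u_{ij}\otimes z_j=p_\gamma g_i\otimes z_{\gamma^{-1}(i)}.$$
The vanishing relations are therefore always preserved. The signs in Definition 1.1 are invariant under relabelling, so the relation associated to $\sigma,i$ is preserved precisely when
$$p_\gamma(g_i^e-g^f_{\sigma i})\otimes z^e_{\gamma^{-1}(i)}=0\qquad\forall\gamma\in S_N.$$
Since $S_N$ acts on $X$, the monomial on the right vanishes exactly when $z_i^e$ does. We are left with the relations of $\Gamma_X$.

(3) We must prove that $\Gamma_X=\Gamma_E$. A monomial with at most $d$ distinct indices is nonzero, as shown by the model $z_i=v_i$, or $z_i=v_ic_i$ in the twisted case, with $v$ a real unit vector supported exactly by these indices. So it is enough to show that the relations of $\Gamma_E$ follow from those having at most 3 distinct indices.

Rotate $\sigma$ to one row. Its relations become $g_{i_1}^{e_1}\ldots g_{i_{2k}}^{e_{2k}}=1$, with $i$ constant on the strings. With $t=g_1$, and with the heights $h_r$ from section 3, they read
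$$y_1(i_1)\ldots y_{2k}(i_{2k})\,t^{h_{2k}}=1,\qquad y_r(a)=t^{h_{r-1}}g_a^{e_r}t^{-h_r}.$$
Observe that $y_r(1)=1$. Labelling all the strings by $1$ gives $t^{h_{2k}}=1$. Labelling one string $\{r,r'\}$ by $a$, and the others by $1$, gives $y_{r'}(a)=y_r(a)^{-1}$. Labelling two crossing strings $\{r,r'\}$, $\{l,l'\}$ by $a,b$, and the others by $1$, then shows that $y_r(a)$ and $y_l(b)$ commute.

These relations imply the general one. Indeed, all the legs lying under a shortest string belong to strings which cross it. Its two factors can thus be brought together and cancelled, and we continue in the same way with the remaining strings.
\end{proof}

We now specialize to the spheres of \cite{ba2}. Recall from there that $H_N^*=O_N^*\cap H_N^{[\infty]}$ and $K_N=\mathbb T\wr S_N$. We set $K_N^{**}=U_N^{**}\cap K_N^{[\infty]}$, and
$$\Lambda_N=\left\langle g_1,\ldots,g_N\,\Big|\,g_i^2g_j=g_jg_i^2,\ \forall i,j\right\rangle.$$

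\begin{theorem}
The quantum isometry groups of the real polygonal spheres are those in the table in the introduction. For the complex polygonal spheres they are:
$$\begin{array}{l|cccc}
&d=1&d=2<N&3\leq d<N&d=N\\
\hline
S^{N-1,d-1}_{\mathbb C}&K_N^+&K_N&K_N&U_N\\
\bar S^{N-1,d-1}_{\mathbb C}&K_N^+&K_N&K_N&\bar U_N\\
S^{N-1,d-1}_{\mathbb C,**}&K_N^+&\widehat\Lambda_N\rtimes S_N&K_N^{**}&U_N^{**}\\
\bar S^{N-1,d-1}_{\mathbb C,**}&K_N^+&\widehat\Lambda_N\rtimes S_N&K_N^{**}&\bar U_N^{**}\\
S^{N-1,d-1}_{\mathbb C,+}&K_N^+&K_N^{[\infty]}&K_N^{[\infty]}&U_N^+
\end{array}$$
\end{theorem}

\begin{proof}
Only the groups $\Gamma_X$ at $d=2$ remain to be identified. In the first two rows and in the last row, all the relations have at most two indices. So $\Gamma_X=\Gamma_E$, which is $\mathbb Z^N$ or $F_N$ in the complex case, and $\mathbb Z_2^N$ or $\mathbb Z_2^{*N}$ in the real case.

In the half-liberated rows, a monomial of length 3 is nonzero precisely when it has at most two distinct indices. We are left with $abc=cba$ for $a,b,c\in\{g_i^{\pm1},g_j^{\pm1}\}$, which amounts to the centrality of the squares. This gives $\Lambda_N$, and with $g_i^2=1$ it gives $\mathbb Z_2^{*N}$.
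\end{proof}

In \cite[Theorem 6.5]{ba2} the value $K_N^{[\infty]}$ is stated for $S^{N-1,1}_{\mathbb C,**}$. One can see directly that this is too big. Indeed, $z_1^2z_2=z_2z_1^2\neq0$ over this sphere, so the subgroup $\widehat{F_N}\subset K_N^{[\infty]}$ does not act. In the real case this obstruction disappears, because $g_1^2=1$.

By Proposition 1.2, the two tables cover all the polygonal spheres of \cite{ba2}. For arbitrary exponents, two questions are not addressed here. The first is to list the nonzero monomials at $d=2$, which enter the presentation of $\Gamma_X$. The second concerns the intersections $S^{N-1}_E\cap\bar S^{N-1}_F$, for which we have no analogue of Proposition 1.2.

\end{document}
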